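\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Luby}{\texttt{Luby}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{Parallel Dynamic Maximal Matching with a Binary Counter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Trygub [SPAA'24] proved that a maximal matching can be maintained under batches of edge insertions and deletions with polylogarithmic depth per batch and polylogarithmic amortized work per update, both with high probability against an oblivious adversary. We give a short, self-contained proof of their theorem, with better bounds. Our algorithm keeps logarithmically many matchings, each on the edges that the ones above it leave uncovered, and it recomputes matching number $\ell$ with Luby's static algorithm once every $2^\ell$ batches. It does nothing else. In hypergraphs of rank $r$, it takes $O(\log^2 N)$ depth per batch and $O(r\log^4 N)$ amortized work per update, with high probability, where $N$ is the number of vertices plus the number of updates.
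\end{abstract}

\section{Introduction and related work}

A dynamic algorithm keeps a solution up to date while its input changes, at a cost per change far below that of starting over. Such algorithms often serve as parts of larger ones, so it matters that they be easy to verify and to adapt. This paper concerns a basic example, maximal matching, in the parallel setting. We show that polylogarithmic bounds follow from running a classical static algorithm on a fixed schedule.

\paragraph{Parallel dynamic algorithms.} The \emph{work} of a computation is its number of operations, and its \emph{depth} is the length of its longest chain of dependent operations~\cite{JaJ92}. A parallel dynamic algorithm receives its updates in batches of any size. The goal is polylogarithmic depth for each batch, together with polylogarithmic amortized work for each update.

\paragraph{Maximal matching in the sequential setting.} After Onak and Rubinfeld~\cite{OR10} maintained a constant-approximate matching in polylogarithmic amortized time, Baswana, Gupta, and Sen~\cite{BGS11} maintained a maximal one in $O(\log n)$ amortized time. Solomon~\cite{Sol16} reduced this to $O(1)$, and Assadi and Solomon~\cite{AS21} treated hypergraphs of rank $r$, with a stated bound of $O(r^2)$. All of these results assume an oblivious adversary. The maximal matching algorithms share a design. A vertex is given a level according to the number of edges from which its matched edge was sampled, and a newly sampled edge may evict edges that are already matched. The analysis follows the lifetimes of matched edges and charges the evictions to the adversary's deletions.

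\paragraph{Maximal matching in the parallel setting.} Ghaffari and Trygub~\cite{GT24} carried this design over to batches. They obtained $O(\log^4 N)$ depth and $O(r^8\log^9 N)$ amortized work, both with high probability, where $N$ bounds the number of vertices plus the number of updates. Blelloch and Brady~\cite{BB25} then gave a simpler algorithm, with $O(r^3)$ \emph{expected} amortized work and $O(\log^3 m)$ depth for hypergraphs with at most $m$ edges. They sample with a static random greedy matching, whose depth is bounded by a theorem of Fischer and Noever~\cite{FN20}. Their algorithm still has levels determined by sample sizes, it still evicts matched edges, and it needs a charging scheme for these evictions. For graphs of low arboricity, see also~\cite{LSY22,BBD26}.

\paragraph{Our result---a short proof.} We reprove the theorem of Ghaffari and Trygub in the following stronger form.

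\begin{theorem}[Informal; the full statement is Theorem~\ref{thm:main}]
Against an oblivious adversary, a maximal matching in a hypergraph of rank $r$ can be maintained under batches of edge insertions and deletions in $O(\log^2 N)$ depth per batch and $O(r\log^4 N)$ amortized work per update, with high probability.
\end{theorem}

The algorithm has no degree thresholds and no evictions, and its schedule depends only on the number of batches seen. The analysis consists of a counting inequality, one observation about Luby's algorithm, and Markov's inequality. The work is linear in $r$, as is the description of an update. For constant $r$, however, it does not match the constant expected work of~\cite{BB25}.

\paragraph{Origins of the ideas.} Hiding the matched edges from an oblivious adversary by random choice goes back to~\cite{OR10,BGS11}. The work closest to ours is that of Blelloch and Brady~\cite{BB25}, who showed that a static random greedy matching already provides this protection. Our Lemma~\ref{lem:robust} is a counterpart of their result for Luby's algorithm. The binary counter schedule is that of Bentley and Saxe~\cite{BS80}. Nested residual instances that are rebuilt at different rates have been used for dynamic maximal independent set~\cite{AOSS19} and dynamic submodular maximization~\cite{LMN20,Mon20}, and recently for submodular matching~\cite{HMMY26}. Our contribution is to show that such a schedule by itself maintains a maximal matching efficiently, because its overhead from one level to the next is additive (Lemma~\ref{lem:additive}).

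\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypergraphs and matchings.} The input is a hypergraph $H=(V,E)$ on $n$ vertices, whose edges are nonempty sets of at most $r\le n$ vertices. Two edges \emph{meet} if they have a common vertex. In particular, each edge meets itself. An edge meets a set of edges if it meets some member of the set. A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{maximal} if every edge meets it.

\paragraph{Update model.} Initially $E$ is empty. The adversary fixes nonempty batches $1,\dots,T$ before any random choice is made, and the algorithm sees them one at a time. A batch deletes some current edges and inserts some new ones, and the algorithm then reports the changes to its matching. Each insertion creates an edge with a new identifier, so a deleted edge never returns.\footnote{If deletions name edges by their vertices, a search tree keyed by sorted vertex lists finds the identifiers. A comparison takes $O(r)$ work and $O(\log r)$ depth, so this adds $O(r\log N)$ work per update and $O(\log^2 N)$ depth per batch.} Let $t\ge T$ be the total number of updates, and let $N\ge n+t$. Logarithms are binary, and words have $\Theta(\log N)$ bits. \emph{With high probability} means with probability at least $1-N^{-c}$ for any desired constant $c$, on which the hidden constants may depend.

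\paragraph{Parallel primitives.} We use the following deterministic operations on $k\le N^{O(1)}$ items. Each takes $O(k\log N)$ work and $O(\log N)$ depth: sorting~\cite{Col88}, inserting, deleting or looking up $k$ keys in a 2-3 tree of size $N^{O(1)}$~\cite{PVW83}, and listing a tree with $k$ keys. All our sets are stored in such trees. Simultaneous operations on several sets or counters are first grouped by sorting. We also use segmented prefix sums and maxima, which take $O(k)$ work and $O(\log N)$ depth~\cite{JaJ92}.

\paragraph{Static maximal matching.} Our only randomized subroutine is Luby's algorithm~\cite{Lub86}, applied to edges. It always returns a maximal matching of its input.

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Procedure \Luby$(F)$.} While some edge of $F$ remains, perform the following \emph{round}.
\begin{enumerate}
\item Each remaining edge draws a fresh, independent, uniform priority from $[0,1]$.
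\item An edge is \emph{selected} if its priority is the largest among the remaining edges that meet it.
\item Every edge that meets a selected edge is removed.
\end{enumerate}
Return all selected edges.
\end{minipage}}\end{center}

\begin{theorem}[\cite{Lub86,MRSZ11}]\label{thm:luby}
If $|F|\le N$, then the number $R$ of rounds of \Luby$(F)$ is $O(\log N)$, both in expectation and with high probability. The procedure takes $O(|F|\,r\,(R+\log N))$ work and $O(R\log N)$ depth.
\end{theorem}

\begin{proof}
M\'etivier et al.~\cite{MRSZ11} show that a round removes, in expectation, at least half of the pairs of distinct remaining edges that meet.\footnote{For completeness, here is their argument. Let $\deg e$ count the other remaining edges that meet $e$. For such a pair $\{e,f\}$, say that $e$ eliminates $f$ if $e$ has the largest priority among the remaining edges that meet $e$ or $f$. This has probability at least $1/(\deg e+\deg f)$, and it destroys the $\deg f$ pairs containing $f$. At most one edge eliminates $f$, so each destroyed pair is counted at most twice. The expected number of destroyed pairs is thus at least $\frac12\sum_{\{e,f\}}\frac{\deg f+\deg e}{\deg e+\deg f}$.} When no such pair is left, one more round suffices. Hence $\Prob[R>k+1]\le N^22^{-k}$ for every $k\ge0$. To implement the procedure, sort the incidences $(v,e)$ by vertex once. A round is then a constant number of segmented prefix operations, over the vertices and over the edges.
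\end{proof}

As usual, priorities of $O(\log N)$ bits suffice. With high probability, truncating them to this length changes no comparison in the whole execution.

\section{Algorithm}

\subsection{Intuition and overview}

Suppose that we compute a maximal matching $\M$ with Luby's algorithm and then never repair it: deleted edges drop out, and no edge joins. The edges that do not meet $\M$ form a residual instance, and any maximal matching of that instance completes $\M$ to a maximal matching. The residual instance starts empty. It receives newly inserted edges, and old edges that are exposed by deletions from $\M$.

Few edges are exposed. In a round of Luby's algorithm, an edge that meets $d$ remaining edges is selected with probability $1/d$, and in that case it removes $d$ edges. So, in expectation, an obliviously deleted edge was responsible for removing at most one edge per round.

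We treat the residual instance in the same way, but recompute its matching twice as often. After about $\log N$ such steps we reach a matching that is recomputed in every batch, and nothing is left uncovered. One might fear that the number of updates is multiplied at every step. This does not happen, because exposed edges are passed down as \emph{insertions}, and insertions expose nothing. Each step merely adds $O(\log N)$ insertions per original deletion, in expectation.

\subsection{General structure: levels and data structures}

Let $L=\lceil\log N\rceil$, so that $2^L>T$. Each \emph{level} $\ell\in\{0,\dots,L\}$ holds a set of edges $E_\ell$ and a matching $\M_\ell\subseteq E_\ell$, both initially empty. The output is $\M=\M_0\cup\dots\cup\M_L$.

\begin{invariant}\label{inv}
After every batch, and for $-1\le\ell\le L$, the set $E_\ell$ consists of the edges of $E$ that do not meet $\M_{\ell+1}\cup\dots\cup\M_L$. In particular, $E_L=E$.
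\end{invariant}

\paragraph{Data structures.} Besides $E_\ell$ and $\M_\ell$, level $\ell$ stores:
\begin{itemize}
\item for each vertex $v$, the set $E_\ell(v)$ of edges of $E_\ell$ that contain $v$ (the nonempty sets are kept in a tree keyed by $v$, so no initialization is needed);
\item the set $C_\ell$ of vertices covered by $\M_\ell$;
\item for each $e\in E_\ell$, a \emph{counter} equal to $|e\cap C_\ell|$.
\end{itemize}
Thus $E_{\ell-1}$ consists of the edges whose counter at level $\ell$ is zero. The set $E_{-1}$ is not stored.

\subsection{The update algorithm}

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Procedure \texttt{process-batch}$(s)$.} Apply batch number $s$ to $E_L$. Then, for $\ell=L,L-1,\dots,0$:
\begin{itemize}
\item If $2^\ell$ divides $s$, \emph{refresh} level $\ell$ by setting $\M_\ell\leftarrow\Luby(E_\ell)$. Otherwise set $\M_\ell\leftarrow\M_\ell\cap E_\ell$.
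\item Set $E_{\ell-1}\leftarrow\{e\in E_\ell : e \text{ does not meet } \M_\ell\}$.
\end{itemize}
\end{minipage}}\end{center}

This is the whole algorithm, and it preserves Invariant~\ref{inv} by construction. \emph{Time} $s$ refers to the state after batch $s$, and time $0$ to the initial state. We will use two properties of the schedule.

\begin{lemma}\label{lem:schedule}
Let $0\le\ell\le L$ and $0\le s\le T$.
\begin{enumerate}
\item[(a)] If $2^\ell$ divides $s$, then $E_{\ell-1}$ is empty at time $s$.
\item[(b)] Otherwise, an edge leaves $E_{\ell-1}$ or $\M_\ell$ in batch $s$ only if the adversary deletes it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because \Luby{} returns a maximal matching, and everything is empty at time $0$. In part (b), none of the levels $\ell,\dots,L$ is refreshed, so their matchings gain no edge. By Invariant~\ref{inv}, the sets $E_\ell$ and $E_{\ell-1}$ lose only deleted edges, and $\M_\ell$ loses only edges that leave $E_\ell$.
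\end{proof}

\paragraph{Correctness.} Each $\M_\ell$ is a matching inside $E_\ell$, so its edges do not meet any higher matching. Hence $\M$ is a matching. By Lemma~\ref{lem:schedule}(a) with $\ell=0$, the set $E_{-1}$ is empty at all times. Hence $\M$ is maximal.

\paragraph{Implementation.} Only changes are passed between levels. Given the lists of edges that leave and enter $E_\ell$, level $\ell$ performs four steps.
\begin{enumerate}
\item Remove the leaving edges from its sets. For each endpoint $v$ of a leaving edge that was in $\M_\ell$, remove $v$ from $C_\ell$ and decrement the counter of every edge in $E_\ell(v)$.
\item Add the entering edges, and compute their counters by looking up their endpoints in $C_\ell$.
\item If $2^\ell$ divides $s$, replace $\M_\ell$ by \Luby$(E_\ell)$, and recompute $C_\ell$ and all counters.
\item If $\ell\ge1$, determine which of the edges handled in Steps 1--3 leave or enter $E_{\ell-1}$, and pass these two lists down. No other edge can change its membership.
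\end{enumerate}
Finally, we report the changes to the matchings $\M_\ell$, cancelling by a sort any edge that both left and joined $\M$.

\paragraph{If $N$ is not known in advance.} Before batch $2^\ell$, no level from $\ell$ upward has been refreshed, so level $\ell$ is just a copy of $E$ with an empty matching. We can therefore keep $E$ separately and create level $\ell$ just before that batch, by letting all of $E$ enter it. This gives the same matchings, and it does not increase the number of edges that enter any level.

\section{Analysis of the algorithm}

\begin{theorem}\label{thm:main}
Fix any sequence of batches, with $t$ updates in total, to an initially empty hypergraph with $n$ vertices and rank at most $r$, and let $N\ge n+t$. The algorithm holds a maximal matching after every batch. Moreover, with high probability:
\begin{enumerate}
\item every batch is processed in depth $O(\log^2N)$;
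\item the total work is $O(t\,r\log^4N)$.
\end{enumerate}
\end{theorem}

The bounds in \cite[Theorem 4.1]{GT24} are depth $O(\lambda\log\alpha\log^3N)$ and work $O(t\alpha^8\lambda^2\log^2\alpha\log^7N)$, where $\alpha=4r$ and $\lambda=\lceil\log_\alpha N\rceil$. Since $\lambda\log\alpha\ge\log N$, both follow from Theorem~\ref{thm:main}.

Correctness was shown above. We prove the depth bound in Section~\ref{sec:depth} and the work bound in Section~\ref{sec:work}.

\subsection{Depth}\label{sec:depth}

In each batch, only the highest refreshed level can have a nonempty input, by Lemma~\ref{lem:schedule}(a). So there are at most $T<N$ nonempty calls to \Luby{} in total. By Theorem~\ref{thm:luby} and a union bound, with high probability
\begin{equation}\label{eq:fast}
\text{every call to \Luby{} ends within $O(\log N)$ rounds.}
\end{equation}
In that case, the one nonempty call of a batch takes depth $O(\log^2N)$. Apart from this call, each of the $L+1$ levels performs a constant number of rounds of the primitives of Section~\ref{sec:prelim}, in depth $O(\log N)$. This proves the first part of Theorem~\ref{thm:main}.

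\subsection{Work}\label{sec:work}

\subsubsection{Charging the work to arrivals}

An edge \emph{arrives} at level $\ell$ at time $s$ if it is in $E_\ell$ at time $s$ but not at time $s-1$. Let $A_\ell$ be the total number of arrivals at level $\ell$, counting repeated arrivals of the same edge. Note that $A_L\le t$.

\begin{lemma}\label{lem:cost}
If \eqref{eq:fast} holds, then the total work of level $\ell$ is $O(A_\ell\,r\log N+T)$.
\end{lemma}

\begin{proof}
We first show that the inputs of all refreshes of level $\ell$ have total size at most $A_\ell$. Level $L$ is never refreshed, so let $\ell<L$. By Lemma~\ref{lem:schedule}(a), $E_\ell$ is empty at even multiples of $2^\ell$. So if $s$ is an odd multiple of $2^\ell$, every edge in the input of the refresh at time $s$ arrived during $(s-2^\ell,s]$. These intervals are disjoint, which proves the claim.

There are at most as many departures as arrivals. A counter is set to a value of at most $r$ when its edge arrives or is part of a refresh, and otherwise it only decreases and stays nonnegative. So there are at most $2rA_\ell$ decrements. Steps 1--4 spend $O(r\log N)$ work per arrival, departure, or input edge of a refresh, $O(\log N)$ work per decrement, and $O(1)$ further work per batch.
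\end{proof}

\subsubsection{Counting the arrivals}

\begin{definition}
For $1\le\ell\le L$, the multiples of $2^\ell$ cut the times $0,\dots,T$ into intervals $[s,s+2^\ell)$, called the \emph{phases} of level $\ell$. For such a phase $P$, let $D_P$ be the set of edges that the adversary deletes in the batches of $P$ after batch $s$. Let $F_P$ and $\M_P$ be the values of $E_\ell$ and $\M_\ell$ at time $s$. An edge of $F_P$ is \emph{exposed} in $P$ if it does not meet $\M_P\setminus D_P$. Let $Y_P$ be the number of these edges, and let $Y$ be the sum of $Y_P$ over all phases of all levels.
\end{definition}

\begin{lemma}\label{lem:additive}
For $1\le\ell\le L$, we have $A_{\ell-1}\le A_\ell+\sum_PY_P$, where $P$ ranges over the phases of level $\ell$. Consequently, $A_\ell\le t+Y$ for every level $\ell$.
\end{lemma}

\begin{proof}
Fix a phase $P$ of level $\ell$. By Lemma~\ref{lem:schedule}, the set $E_{\ell-1}$ is empty at the start of $P$, and during $P$ it loses only deleted edges. So an edge $e$ arrives at level $\ell-1$ at most once in $P$. When it does, it lies in $E_\ell$ and does not meet $\M_\ell$.

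If $e\notin F_P$, then $e$ arrived at level $\ell$ during $P$. If $e\in F_P$, then $e$ is exposed in $P$, because $\M_\ell$ contains $\M_P\setminus D_P$ throughout $P$ by Lemma~\ref{lem:schedule}(b). Summing over the phases gives the first claim. Summing over the levels, starting from $A_L\le t$, gives the second.
\end{proof}

\subsubsection{Bounding the number of exposed edges}

\begin{lemma}\label{lem:robust}
Let $F$ and $D$ be fixed sets of edges with $|F|\le N$, and let $\M'=\Luby(F)$. The expected number of edges of $F$ that do not meet $\M'\setminus D$ is $O(|D|\log N)$.
\end{lemma}

\begin{proof}
For an edge $f$ that remains at the start of round $i$, let $d_i(f)$ be the number of remaining edges that meet $f$, including $f$. Let $Z_i$ be the sum of $d_i(f)$ over the edges $f\in D$ that are selected in round $i$.

Every edge of $F$ is removed in some round because it meets an edge selected in that round. If it does not meet $\M'\setminus D$, that selected edge is in $D$. So the number in question is at most $\sum_iZ_i$.

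Given the earlier rounds, a remaining edge $f$ is selected in round $i$ with probability $1/d_i(f)$, so its expected contribution to $Z_i$ is at most $1$. Hence $\Ex[Z_i]\le|D|\cdot\Prob[R\ge i]$, where $R$ is the number of rounds. Summing over $i$ gives $|D|\cdot\Ex[R]$, which is $O(|D|\log N)$ by Theorem~\ref{thm:luby}.
\end{proof}

A single $Y_P$ can be far above its mean. But it never exceeds $t$, and this is enough to bound the sum.

\begin{lemma}\label{lem:tail}
With high probability, $Y=O(t\log^2N)$.
\end{lemma}

\begin{proof}
Phases that start at time $0$ have $Y_P=0$. Every other phase starts with a refresh, and we order these phases as their refreshes are executed. The adversary is oblivious, so each set $D_P$ is fixed in advance. Therefore the random choices made before the refresh of $P$, which we call the past, determine $F_P$ and the values $Y_{P'}$ of all earlier phases $P'$. By Lemma~\ref{lem:robust}, for an absolute constant $K$,
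\[
\Ex[Y_P\mid\text{past}]\le\mu_P:=K|D_P|\log N .
\]
A deleted edge belongs to at most one set $D_P$ per level, so $\mu:=\sum_P\mu_P\le KtL\log N$.

Since $0\le Y_P\le t$, and $2^x\le1+x$ for $x\in[0,1]$, we have
\[
\Ex\big[2^{Y_P/t}\mid\text{past}\big]\le1+\mu_P/t\le4^{\mu_P/t}.
\]
Applying this to one phase at a time, from the last to the first, gives $\Ex[2^{Y/t}]\le4^{\mu/t}$. By Markov's inequality, $\Prob[Y\ge2\mu+ct\log N]\le N^{-c}$ for every $c>0$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
With high probability, both \eqref{eq:fast} and the bound of Lemma~\ref{lem:tail} hold. By Lemmas~\ref{lem:cost} and~\ref{lem:additive}, the total work is then
\[
\sum_{\ell=0}^{L}O(A_\ell\,r\log N+T)=O\big(L\,(t+Y)\,r\log N\big)=O(t\,r\log^4N).\qedhere
\]
\end{proof}

\section{Conclusion and open problems}

Rerunning Luby's algorithm on a binary counter schedule suffices to maintain a maximal matching in parallel, with polylogarithmic depth and with amortized work that is linear in the rank up to logarithmic factors. We end with two questions.

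\begin{itemize}
\item[(1)] Blelloch and Brady~\cite{BB25} have no logarithmic factors in their expected work, while our work is linear in $r$. Can one algorithm have both properties, with $O(r)$ amortized work per update and polylogarithmic depth?
\item[(2)] Our bound is amortized, and a small batch can trigger a large refresh or expose many edges. Can a comparably simple algorithm process every batch of $k$ updates with $kr\log^{O(1)}N$ work, with high probability?
\end{itemize}

\end{document}
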